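\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\vc}{\operatorname{vc}}
\newcommand{\blk}[1]{\langle #1\rangle}
\title{Why Is Tokenisation Hard to Approximate?\\ A Short Proof from Vertex Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A vocabulary of $m$ words tokenises $m$ strings perfectly. Why does the problem
become almost impossible to approximate when one word is taken away? Ion,
Mateiu, Miclaus and Popa~\cite{ion} proved that, unless $\mathrm P=\mathrm{NP}$,
binary direct tokenisation has no polynomial-time $M^{1-\varepsilon}$
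approximation, where $M$ is the total input length, even for $m$ distinct
strings of equal length and budget $K=m-1$. We prove the full statement with two
short lemmas, assuming only that Vertex Cover is NP-hard. The input consists of
$K+1$ copies of one string that differ only in their separator. Some separator
then lies in no token, and the copy containing it must solve the Vertex Cover
instance or break into many pieces. We count those pieces with the block code
of~\cite{bastan,kastreva-apx}. The proof needs no random code, no padding, and
neither of N\'eraud's NP-completeness theorems on sets of words.
\end{abstract}

\section{Introduction}\label{sec:introduction}

\subsection{Motivation}
A language model reads text as a sequence of vocabulary words, and its cost grows
with the length of that sequence. One would therefore like to choose, within a
given budget, the vocabulary that makes a corpus shortest. Over a binary
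alphabet, single characters already come within a factor $M$ of the optimum on a
corpus of length $M$. No efficient algorithm does much better in the worst case,
even when the budget is one word short of storing every input string. This paper
gives an elementary explanation.

\subsection{Previous and related work}
Whittington, Bachmann and Pimentel~\cite{whittington} showed that direct
tokenisation is NP-complete, and Kastreva et al.~\cite{kastreva-bounded} showed
that it is APX-hard on binary strings. Three recent papers rule out the ratio
$M^{1-\varepsilon}$. All three pass through the \emph{rank} of a finite set of
words, the least number of words from which all its members can be concatenated.
N\'eraud~\cite{neraud} proved two theorems about rank: deciding whether it is at
most $K$ is NP-complete, and so is deciding whether a set is
\emph{simplifiable}, that is, has rank smaller than its size.

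Ion et al.~\cite[Theorem~4.1]{ion} obtained the strongest statement, which covers
distinct equal-length strings with $K=m-1$. They construct a random synchronizing
code, derandomize it by conditional expectations, and decode cheap parses through
markers placed far from all token boundaries. The restrictions on the input come
from N\'eraud's simplifiability theorem and a padding argument.

Kastreva et al.~\cite{kastreva-apx} and Bastan et al.~\cite{bastan} found a
simpler source of the gap. They write each letter as a long sequence of indexed
blocks and decode a cheap parse from an index whose blocks are never cut. The
former start from N\'eraud's rank theorem and restrict neither lengths nor
budget. The latter adapt N\'eraud's reduction from Vertex Cover, using four words
per edge. They obtain $4|E|$ distinct equal-length strings with budget $3|E|+k$,
where $k$ is the cover size sought. Neither theorem covers $K=m-1$. Their code
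can be substituted into the argument of~\cite{ion}, but the resulting proof still
needs the simplifiability theorem and the padding to equal lengths.

\subsection{Informal problem definition}
The input is a list of binary strings and a number $K$. We choose up to $K$ words,
and we get the characters $0$ and $1$ at no charge. Each string is then cut into
as few of these pieces as possible. The aim is to make the total number of pieces
small.

\subsection{Our results}
We prove the theorem of Ion et al., with all its restrictions, directly from
Vertex Cover. Table~\ref{tab:comparison} compares the four proofs.

The main new step is to put the whole source instance into \emph{every} input
string. We list the source words with a separator after each, and take $K+1$
copies of the list with different separators. These strings are distinct, have
equal length, and outnumber the budget by one, so the restrictions need no
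further argument. Since $K$ tokens cannot contain all $K+1$ separators, one copy
is cut at every separator and behaves like the original set of words. This
observation replaces both the simplifiability theorem and the padding. We also
give a gadget with three words per edge, whose short analysis replaces the rank
theorem.

The block code and the decoding of a single index are those
of~\cite{bastan,kastreva-apx}. The plan of the gadget, with vertex letters shared
and edge letters private, goes back to N\'eraud (see~\cite{bastan}). Our three
words are modelled on an example of a set with two different primitive roots,
which Castiglione, Fici and Restivo~\cite{cfr} attribute to Holub. Separators that
occur only once are a familiar device in grammar compression; see, for example,
\cite{baliga}.

\begin{table}[ht]
\centering\small
\begin{tabular}{lllcc}
\toprule
Proof & Hardness assumed & Source of the gap & Equal lengths & $K=m-1$\\
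\midrule
Ion et al.~\cite{ion} & simplifiability & derandomized code & yes & yes\\
Kastreva et al.~\cite{kastreva-apx} & rank & indexed blocks & -- & --\\
Bastan et al.~\cite{bastan} & Vertex Cover & indexed blocks & yes & --\\
This paper & Vertex Cover & indexed blocks & yes & yes\\
\bottomrule
\end{tabular}
\caption{Proofs of $M^{1-\varepsilon}$ inapproximability and the restrictions
they establish.}
\label{tab:comparison}
\end{table}

\section{Preliminaries and Tokenisation Model}\label{sec:preliminaries}
An instance of \emph{binary DIRECT} is an explicit list $D=(s_1,\ldots,s_m)$ of
nonempty binary strings, of total length $M$, with a budget $K\ge0$. A
\emph{vocabulary} is a set $V$ of at most $K$ nonempty binary words. A
\emph{parse} of a string is a factorization into \emph{tokens} from
$V\cup\{0,1\}$, and a \emph{cut} is the boundary between two consecutive tokens.
The cost $T_D(V)$ is the least total number of tokens in parses of
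$s_1,\ldots,s_m$. A shortest-path computation finds it in polynomial time. We
write $\OPT$ for the least cost of a vocabulary. A $\rho$ approximation returns a
vocabulary of cost at most $\rho\cdot\OPT$.

A set $Y$ of nonempty words \emph{generates} a set $X$ if every word of $X$ is a
concatenation of words of $Y$. The \emph{rank} $r(X)$ is the least size of such a
set $Y$. Here the alphabet is arbitrary, and single letters count toward $|Y|$.

\section{Near-Linear Inapproximability}\label{sec:hardness}
We first express the vertex-cover number of a graph as a rank. We then turn a
rank instance into $K+1$ binary strings whose token count is small or large
according to the answer.

\subsection{Problem statement and result}
For a simple graph $G=(U,E)$, let $\vc(G)$ be the minimum size of a vertex cover.
Given $G$ and an integer $k$, it is NP-complete to decide whether
$\vc(G)\le k$~\cite{karp}. We use no other outside result.

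\begin{theorem}[Ion et al.~\cite{ion}]\label{thm:main}
Let $\varepsilon\in(0,1)$ be fixed. Unless $\mathrm P=\mathrm{NP}$, binary DIRECT
has no deterministic polynomial-time $M^{1-\varepsilon}$ approximation, even on
instances made of $m$ distinct strings of equal length with $K=m-1$. In
particular, it has no constant-factor approximation on these instances.
\end{theorem}

\subsection{Three words per edge}
Regard the vertices of $G$ as letters. Give each edge $e=uv$, oriented
arbitrarily, two letters $a=a_e$ and $b=b_e$ of its own, and the three words
\[
 uav,\qquad uabav,\qquad uababav.
\]
Let $X_G$ be the set of all these words.

\begin{lemma}[Edge gadget]\label{lem:gadget}
$r(X_G)=2|E|+\vc(G)$.
\end{lemma}
\begin{proof}
The words of $e$ are $u\cdot(ab)^i\cdot av=ua\cdot(ba)^i\cdot v$ for $i=0,1,2$.
Either endpoint therefore generates them with the help of two more words. Taking
the letters of a minimum cover gives $r(X_G)\le2|E|+\vc(G)$.

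Conversely, let $Y$ be a smallest generating set, so that its members are
substrings of words of $X_G$. Put $C=Y\cap U$, and let $Y_e$ consist of the
members containing $a_e$ or $b_e$. All these sets are pairwise disjoint. The word
$uav$ needs a factor containing $a$ but not $b$, and $uabav$ needs a factor
containing $b$. Hence $|Y_e|\ge2$.

If $u,v\notin C$, then $|Y_e|\ge3$. Indeed, all factors of the three words now lie
in $Y_e$, and $uav\in Y_e$ because splitting it would leave $u$ or $v$ alone. If
the other two words are also unsplit, we are done. Otherwise one of them has a
first factor containing $u$ but not $v$, and a last factor containing $v$ but not
$u$. These differ from each other and from $uav$.

Thus $|Y|\ge2|E|+|C|+f$, where $f$ is the number of edges that $C$ misses. Adding
an endpoint of each such edge to $C$ shows that $|C|+f\ge\vc(G)$.
\end{proof}

\subsection{Copies with different separators}
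Let $X=\{x_1,\ldots,x_n\}$ be a nonempty set of nonempty words over an alphabet
$\Sigma$, of total length $N$. Let $K\ge0$ and $L\ge1$ be integers, and put
$m=K+1$. We use the following binary \emph{blocks}:
\[
 \blk{\sigma,t}\quad(\sigma\in\Sigma,\ 1\le t\le L),
 \qquad\qquad \blk{j}\quad(1\le j\le m).
\]
We call $t$ the \emph{index} of $\blk{\sigma,t}$, and we call $\blk j$ a
\emph{separator}. Number the blocks by distinct strings $z_1\cdots z_\ell$ of
$\ell=\lceil\log_2(|\Sigma|L+m)\rceil$ bits, and spell each block as
$110\,z_10\,z_20\cdots z_\ell0$. Every block has length $h=2\ell+3$. In a
concatenation of blocks, $11$ appears only where a block begins. Consequently,
\begin{equation}\label{eq:aligned}
 \text{every occurrence of a block in such a concatenation is one of the
 concatenated blocks.}
\end{equation}
Encode a letter by $c(\sigma)=\blk{\sigma,1}\blk{\sigma,2}\cdots\blk{\sigma,L}$,
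and encode a word letter by letter. The instance has budget $K$ and the strings
\[
 s_j=c(x_1)\,\blk j\,c(x_2)\,\blk j\cdots c(x_n)\,\blk j
 \qquad(1\le j\le m).
\]
These strings are distinct, each has length $(NL+n)h$, and $K=m-1$.

\subsection{The token-count gap}
\begin{lemma}[Gap]\label{lem:gap}
If $r(X)\le K$, then $\OPT\le2mNh$. If $r(X)>K$, then $\OPT>L$.
\end{lemma}
\begin{proof}
If $Y$ generates $X$ and $|Y|\le K$, use the vocabulary $c(Y)$ and spell the
separators with single characters. Each string takes at most $N+nh\le2Nh$ tokens.

Now suppose that $r(X)>K$. Take any vocabulary $V$ and any parses of the strings,
and discard the unused words of $V$. Each remaining word is a substring of some
$s_i$, so by~\eqref{eq:aligned} it contains no separator other than $\blk i$. As
$m>K$, some separator $\blk j$ occurs in no token. The parse of $s_j$ therefore
has a cut strictly inside each copy of $\blk j$. Choose one such cut per copy.
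The chosen cuts divide the parse into groups of consecutive tokens, and for
$1\le i\le n$ the complete blocks in the $i$th group are exactly those of
$c(x_i)$.

We claim that, for every $t\in\{1,\ldots,L\}$, this parse has a cut strictly inside
a block of index $t$. Suppose this fails for some $t$. For a binary word $w$, let
$\pi(w)$ be the word over $\Sigma$ obtained by scanning $w$ from left to right and
writing $\sigma$ at each occurrence of a block $\blk{\sigma,t}$. Let
$w_1,\ldots,w_p$ be the tokens of the $i$th group. The group has one block of
index $t$ for each letter of $x_i$, and each of these lies within a single token.
By~\eqref{eq:aligned}, the tokens contain no other occurrences of such blocks.
Hence
\[
 x_i=\pi(w_1)\cdots\pi(w_p).
\]
Since $\pi(0)$ and $\pi(1)$ are empty, the nonempty words $\pi(w)$ with $w\in V$
generate $X$. There are at most $K$ of them, contrary to $r(X)>K$.

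A cut lies strictly inside at most one block. The claim thus gives at least $L$
cuts, and so more than $L$ tokens.
\end{proof}

\subsection{Choice of the encoding length}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(G,k)$ be a Vertex Cover instance. We may assume that $G$ has no isolated
vertices and that $0\le k<|U|\le2|E|$. Apply the construction with
\[
 X=X_G,\qquad K=2|E|+k,\qquad L=N^{\lceil6/\varepsilon\rceil},
\]
where $N=15|E|$. For fixed $\varepsilon$ this takes polynomial time. Both $m$ and
$|\Sigma|$ are at most $N$, so $h=O(\log N)$. Graphs of bounded size can be decided
directly, so we may assume that $2h\le N$. Then
\[
 2mNh\le N^3\qquad\text{and}\qquad M=m(NL+n)h\le N^3L.
\]
Run an $M^{1-\varepsilon}$ approximation and compute the cost of its vocabulary. If
$\vc(G)\le k$, Lemmas~\ref{lem:gadget} and~\ref{lem:gap} bound this cost by
\[
 M^{1-\varepsilon}N^3\le N^6L^{1-\varepsilon}\le L.
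\]
If $\vc(G)>k$, the same lemmas show that the cost exceeds $L$. This decides Vertex
Cover in polynomial time.

Finally, a constant ratio is at most $M^{1/2}$ once $M$ exceeds a constant, and
shorter instances can be solved exactly. The case $\varepsilon=1/2$ therefore
excludes every constant ratio.
\end{proof}

\section{Conclusions and Open Problems}\label{sec:conclusions}

\subsection{Conclusions}
Equal lengths and the budget $K=m-1$ require no specially hard source problem. Any
rank instance acquires both properties when it is copied $K+1$ times with
different separators. The proof uses only $K<m\le N$, so taking $K+d$ copies gives
the same hardness for $K=m-d$, for every fixed $d\ge1$.

\subsection{Open problems}
Ion et al.~\cite{ion} achieve the ratio $O(M/\log M)$ in general, and
$O(M(\log\log M)^2/(\log M)^2)$ for distinct strings with $K=m-1$. Our reduction,
like theirs, loses a polynomial in the size of the source instance. Is some ratio
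$M/(\log M)^{O(1)}$ NP-hard to achieve for binary DIRECT? If so, does this remain
true when $K=m-1$?

\medskip
\noindent\textbf{AI disclosure.} This paper was written by an AI model. Its proofs
have not been checked by a proof assistant.

\end{document}
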